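# A short proof of the local Li–Yau estimate under the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the local Li–Yau estimate of Bailesteanu, Cao and Pulemotov, with explicit constants. After a shift and a rescaling, the Li–Yau quantity $Q$ satisfies $(\partial_t-\Delta)Q\le -Q^2+\beta|\nabla Q|^2/Q$ wherever it is positive. This inequality has no curvature term and no drift, so one explicit barrier bounds $Q$. The same bound gives their local space-only estimate and their global Li–Yau estimate.

## 1. Introduction

Let $g(t)$, $t\in[0,T]$, be a smooth complete solution of $\partial_tg=-2\operatorname{Ric}$ on a connected $n$-manifold $M$ without boundary. Put $\Box=\partial_t-\Delta$, and let $u>0$ be a smooth solution of $\Box u=0$ on $M\times[0,T]$. Fix $x_0\in M$ and $\rho>0$, and write
$$d(x,t)=\operatorname{dist}_{g(t)}(x,x_0),\qquad B_{\rho,T}=\{(x,t)\in M\times[0,T]:d(x,t)<\rho\}.$$

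**Theorem 1.** *Suppose $-k_1g\le\operatorname{Ric}\le k_2g$ on $B_{\rho,T}$, where $k_1,k_2\ge0$. Let $\alpha>1$ and put*
$$k=\max\{k_1,k_2\},\qquad K=n\alpha^2k+\frac{n\alpha^3k_1}{\alpha-1}.$$
*Then on $B_{\rho/2,T}$, for $t>0$,*
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le\frac{n\alpha^2}{2}\left(\frac1t+\frac{24n\alpha^2}{(\alpha-1)\rho^2}+\frac{16n\sqrt{k_2}}{\rho}\right)+K.\tag{1}$$
*In particular, with $C'=13n^2$,*
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le C'\alpha^2\left(\frac{\alpha^2}{\rho^2(\alpha-1)}+\frac1t+k\right)+\frac{nk_1\alpha^3}{\alpha-1}.\tag{2}$$

Inequality (2), with an unspecified $C'(n)$, is the main estimate of Bailesteanu, Cao and Pulemotov [1, Theorem 2.7]. We prove Theorem 1 in Sections 2 and 3. The only geometric inputs are the Bochner formula, the contracted Bianchi identity, the Hopf–Rinow theorem, and the first and second variation of energy. Section 4 derives further estimates of [1] from the same argument.

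### Previous work

The static estimate is due to Li and Yau [10]. Estimates of the form (2) were obtained independently in [1] and by Liu [11], and for general flows by Sun [16]. These proofs follow Li and Yau: multiply by $t$ and a cut-off function, then derive and solve a quadratic inequality at a maximum point. Cheng [3] gave a probabilistic proof of a local estimate for general evolving metrics.

Two more recent approaches concern closed manifolds and do not give (2). Song, Wu and Zhu [14] reach $\alpha=1$ using heat kernel bounds, with constants depending on the diameter. Goffi and Pediconi [5] prove global estimates by duality.

### What is new

The contribution is the proof, and its new step is Lemma 2. Where the Li–Yau quantity is nonnegative, the Hessian norm $|\nabla^2\log u|$ controls both curvature errors *linearly*. Subtracting the constant $K$ therefore removes both at once. This leads to a closed scalar inequality before any localization takes place. We have not found this reduction in the literature.

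| In the cut-off proof, as given in [1] | Here |
|---|---|
| Splitting of the Hessian with parameters $a+b=1/\alpha$; the Li–Yau variables $y,z$; three completions of squares | The trace inequality (7) and one completion of a square |
| A space-time cut-off lemma, the evolution of a product, and the quadratic formula | Comparison with one explicit function |
| Laplacian comparison, a distance-distortion bound, and a cut-locus argument, all quoted | One second-variation computation, given in full |
| Separate maximum principle arguments for Theorems 2.2, 2.7 and 2.9 | One argument for all three |

The ideas in Section 3 are classical. Barriers that blow up at the boundary go back to Keller [8] and Osserman [12]. For $\Box Q\le-Q^2$, our barrier is the one Hamilton used for Shi's estimates; see [6, §13] and Huang [7], who applies it to bounded solutions of the heat equation. The distance estimate is a form of Perelman's [13, Lemma 8.3(a)], and the use of support functions is due to Calabi [2]. Absorbing the drift into a cross term is Li and Yau's idea, which they apply after localizing.

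## 2. The scalar inequality

Under the Ricci flow, $\partial_tg^{ij}=2R^{ij}$, and the contracted Bianchi identity gives $g^{ij}\partial_t\Gamma_{ij}^l=-2\nabla_iR^{il}+\nabla^lR=0$. Hence every smooth function $v$ satisfies
$$\partial_t|\nabla v|^2=2\langle\nabla v,\nabla v_t\rangle+2\operatorname{Ric}(\nabla v,\nabla v),\qquad \partial_t\Delta v=\Delta v_t+2\langle\operatorname{Ric},\nabla^2v\rangle.\tag{3}$$
Subtracting the Bochner formula from the first identity gives
$$\Box|\nabla v|^2=2\langle\nabla v,\nabla\Box v\rangle-2|\nabla^2v|^2.\tag{4}$$

Put $f=\log u$ and
$$H=|\nabla f|^2-\alpha f_t,\qquad c=\frac{2}{n\alpha^2},\qquad \beta=\frac{n\alpha^2}{4(\alpha-1)}.$$
Thus $H$ is the left side of (1).

**Lemma 2.** *Under the hypotheses of Theorem 1, the function $Q=c(H-K)$ satisfies*
$$\Box Q\le-Q^2+\beta\,\frac{|\nabla Q|^2}{Q}\qquad\text{on }B_{\rho,T}\cap\{Q>0\}.\tag{5}$$

*Proof.* We have $f_t=\Delta f+|\nabla f|^2$. Differentiating this in $t$ by (3), and applying (4) to $f$, we get
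$$\Box H-2\langle\nabla f,\nabla H\rangle=-2|\nabla^2f|^2-2\alpha\langle\operatorname{Ric},\nabla^2f\rangle-2\alpha\operatorname{Ric}(\nabla f,\nabla f).\tag{6}$$
Let $h=\alpha\sqrt n\,|\nabla^2f|$. The trace inequality gives
$$h\ge-\alpha\Delta f=H+(\alpha-1)|\nabla f|^2.\tag{7}$$
Where $Q>0$, it follows that $h>K$ and $|\nabla f|^2\le h/(\alpha-1)$. Since $|\operatorname{Ric}|\le\sqrt n\,k$, the right side of (6) is then at most
$$-ch^2+2kh+\frac{2\alpha k_1}{\alpha-1}\,h=-ch(h-K)\le-c(h-K)^2.$$
Multiply by $c$ and use (7) again, noting that $2c(\alpha-1)=1/\beta$:
$$\Box Q-2\langle\nabla f,\nabla Q\rangle\le-\bigl(Q+c(\alpha-1)|\nabla f|^2\bigr)^2\le-Q^2-\frac{Q|\nabla f|^2}{\beta}.$$
Finally, $2\langle\nabla f,\nabla Q\rangle\le Q|\nabla f|^2/\beta+\beta|\nabla Q|^2/Q$. ∎

## 3. The barrier

The function $d$ is continuous, and $\{d\le\rho\}$ is compact in $M\times[0,T]$. Indeed, as $t\to t_0$, the metrics $g(t)$ converge uniformly on the compact $g(t_0)$-ball of any radius $R$ about $x_0$. So $\min\{d(\cdot,t),R\}$ converges uniformly to $\min\{d(\cdot,t_0),R\}$.

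**Lemma 3.** *Suppose $\operatorname{Ric}\le k_2g$ on $B_{\rho,T}$, with $k_2\ge0$. Let $Q$ be any smooth function on $M\times[0,T]$ satisfying (5) for some constant $\beta\ge0$. Then on $B_{\rho/2,T}$, for $t>0$,*
$$Q\le\frac1t+\frac{64n+32\beta}{\rho^2}+\frac{16n\sqrt{k_2}}{\rho}.\tag{8}$$

*Proof.* Put
$$m=1+\rho\sqrt{k_2},\qquad\Lambda=\frac{16\beta+24+8nm}{\rho^2},\qquad\phi=1-\frac{d^2}{\rho^2},\qquad\Phi=\frac1t+\frac{\Lambda}{\phi^2}.$$
We show that $Q\le\Phi$ on $\{d<\rho,\ t>0\}$. This implies (8), because $\phi^{-2}<2$ when $d<\rho/2$.

Suppose not. The function $Q$ is bounded on $\{d\le\rho\}$, while $\Phi\to\infty$ as $t\to0$ or $d\to\rho$. So $Q-\Phi$ attains a positive maximum at some $(x_1,t_1)\in B_{\rho,T}$ with $t_1>0$.

*Step 1: replace $d^2$ by a smooth function.* Geodesics, parallel transport and $\exp$ refer to $g(t_1)$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x_0$ to $x_1$, constant if $x_1=x_0$. Let $\eta(s)=\min\{ms,1\}$. For small $V\in T_{x_1}M$, with parallel extension $V(s)$ along $\gamma$, define
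$$E(\exp_{x_1}V,\,t)=\int_0^1\Bigl|\frac{d}{ds}\exp_{\gamma(s)}\bigl(\eta(s)V(s)\bigr)\Bigr|^2_{g(t)}\,ds.$$
This is the $g(t)$-energy of a path from $x_0$ to $\exp_{x_1}V$. So $E$ is smooth near $(x_1,t_1)$, and $E\ge d^2$ with equality at that point.

At $(x_1,t_1)$, the first variation, the traced second variation and the flow equation give, respectively,
$$|\nabla E|=2d,\qquad\Delta E=2\int_0^1\bigl(n\eta'^2-\eta^2\operatorname{Ric}(\gamma',\gamma')\bigr)ds,\qquad E_t=-2\int_0^1\operatorname{Ric}(\gamma',\gamma')\,ds.$$
The second variation has no boundary terms, because the transversal curves are geodesics (see [9] for the variation formulas). Since $\eta=1$ on $[1/m,1]$ and $k_2\rho^2\le m^2$,
$$-\Box E=2\int_0^1\bigl(n\eta'^2+(1-\eta^2)\operatorname{Ric}(\gamma',\gamma')\bigr)ds\le2nm+\frac{2k_2\rho^2}{m}\le4nm.$$

Now replace $d^2$ by $E$ in $\phi$ and $\Phi$. This can only increase $\Phi$ near $(x_1,t_1)$ and does not change it at that point. So $Q-\Phi$ still has a positive local maximum there, and at that point
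$$0<\phi\le1,\qquad|\nabla\phi|^2\le\frac4{\rho^2},\qquad\Box\phi\le\frac{4nm}{\rho^2}.\tag{9}$$

*Step 2: compare.* Differentiating $\Phi$ and using $\Phi\ge\Lambda\phi^{-2}$, we find
$$\frac{|\nabla\Phi|^2}{\Phi}\le\frac{4\Lambda|\nabla\phi|^2}{\phi^4},\qquad-\Box\Phi=\frac1{t^2}+\frac{\Lambda}{\phi^4}\bigl(6|\nabla\phi|^2+2\phi\,\Box\phi\bigr).$$
At the maximum, $Q>\Phi>0$, $\nabla Q=\nabla\Phi$ and $\Box Q\ge\Box\Phi$. By (5), (9) and the choice of $\Lambda$,
$$\Phi^2<Q^2\le\beta\frac{|\nabla Q|^2}{Q}-\Box Q\le\beta\frac{|\nabla\Phi|^2}{\Phi}-\Box\Phi\le\frac1{t^2}+\frac{\Lambda^2}{\phi^4}\le\Phi^2,$$
a contradiction. ∎

**Proof of Theorem 1.** By Lemma 2, the bound (8) applies to $Q=c(H-K)$. Since $\alpha^2\ge4(\alpha-1)$, we have $\beta\ge n$, so
$$64n+32\beta\le96\beta=\frac{24n\alpha^2}{\alpha-1}.$$
This proves (1). Inequality (2) follows from (1) and
$$\frac{2\sqrt{k_2}}{\rho}\le k+\frac1{\rho^2}\le k+\frac{\alpha^2}{4(\alpha-1)\rho^2}.\qquad∎$$

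If $u$ is defined only on $B_{\rho,T}$, run the same proof with $\rho'<\rho$ and let $\rho'\uparrow\rho$.

## 4. Further estimates from the same argument

Nothing in this section is needed for Theorem 1.

### The local space-only estimate

**Theorem 4.** *Suppose $\operatorname{Ric}\le k_2g$ and $u\le A$ on $B_{\rho,T}$, with $k_2\ge0$. Put $\ell=1+\log(A/u)$. Then on $B_{\rho/2,T}$, for $t>0$,*
$$\frac{|\nabla u|^2}{u^2}\le30\,\ell\left(\frac1t+\frac{96n\,\ell}{\rho^2}+\frac{16n\sqrt{k_2}}{\rho}\right).$$

Since $\ell\ge1$, this gives
$$\frac{|\nabla u|}{u}\le C(n)\left(\frac1\rho+\frac1{\sqrt t}+\sqrt{k_2}\right)\left(1+\log\frac Au\right).$$
That is [1, Theorem 2.2], the Ricci flow version of the Souplet–Zhang estimate [15], here with no lower Ricci bound assumed. For a related refinement on static manifolds, see [4].

*Proof.* For a constant $N\ge1$, put $v=(u/A)^{1/(N+1)}$ and $Q=N|\nabla v|^2$. Then $\Box v=Q/v$. Where $Q>0$, identity (4) and Young's inequality give
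$$\Box Q\le\frac{2N\langle\nabla v,\nabla Q\rangle}{v}-\frac{2Q^2}{v^2}\le-\frac{Q^2}{v^2}+N\frac{|\nabla Q|^2}{Q}.$$
As $v\le1$ on $B_{\rho,T}$, inequality (5) holds with $\beta=N$. Hence so does (8).

Given a point of $B_{\rho/2,T}$, take $N$ to be the value of $\ell$ there. At that point $v\ge1/e$, so
$$\frac{|\nabla u|^2}{u^2}=\frac{(N+1)^2}{Nv^2}\,Q\le4e^2NQ\le30NQ.$$
Now apply (8), with $64n+32N\le96nN$. ∎

### Global estimates and Harnack inequalities

Suppose the Ricci bounds of Theorem 1 hold on all of $M\times[0,T]$. Letting $\rho\to\infty$ in (1) gives
$$H\le\frac{n\alpha^2}{2t}+K.\tag{10}$$
If $0\le\operatorname{Ric}\le kg$, take $k_1=0$ and let $\alpha\downarrow1$:
$$\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac n{2t}+nk.\tag{11}$$
This is [1, Theorem 2.9], without the assumption that $M$ is compact.

Along any path $\sigma(t)$,
$$\frac{d}{dt}f(\sigma(t),t)\ge\frac{|\nabla f|^2-H}{\alpha}-|\nabla f||\dot\sigma|\ge-\frac H\alpha-\frac\alpha4|\dot\sigma|^2.$$
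Integrating this with (10), or with (11) and $\alpha=1$, gives the Harnack inequalities [1, Theorems 2.11 and 2.12].

### Manifolds with boundary

**Proposition 5** ([1, Theorem 3.4]). *Let $g(t)$ be a Ricci flow on a compact manifold with boundary, with $0\le\operatorname{Ric}\le kg$. Suppose the second fundamental form for the outward normal $\nu$ is $\mathrm{II}=\lambda(t)g$, with $\lambda(t)\ge0$. Then (11) holds for every smooth positive solution of $\Box u=0$ with $\partial_\nu u=0$.*

*Proof.* Take $\alpha=1$ and $Q=\frac2n(H-nk)$. The last term of (6) is now nonpositive, so the proof of Lemma 2 gives
$$\Box Q-2\langle\nabla f,\nabla Q\rangle\le-Q^2\quad\text{where }Q>0.\tag{12}$$

On $\partial M$, the vector $\nabla f$ is tangential, so $\partial_\nu|\nabla f|^2=-2\,\mathrm{II}(\nabla f,\nabla f)\le0$. Since $\mathrm{II}$ is parallel, the Codazzi equation gives $\operatorname{Ric}(\nabla f,\nu)=0$. Let $r$ be a time-independent defining function of $\partial M$. Differentiating $\langle\nabla f,\nabla r\rangle=0$ in $t$ then gives $\partial_\nu f_t=0$. Hence $\partial_\nu Q\le0$.

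Suppose $Q-1/t$ is positive somewhere, and consider its maximum. There $\nabla Q=0$, even at a boundary point, since maximality forces $\partial_\nu Q\ge0$. By Taylor's formula, the quadratic form $\nabla^2Q$ is nonpositive on a half-space of directions, hence on all directions. Thus $\Box Q\ge-t^{-2}>-Q^2$, contradicting (12). So $Q\le1/t$, which is (11). ∎
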